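# A short proof of the Janas–Simonov theorem on Wigner–von Neumann potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janas and Simonov found the asymptotics of the orthogonal polynomials and the spectral density for the discrete Schrödinger operator with potential $cn^{-\gamma}\sin(2\omega n+\delta)+q_n$, where $1/3<\gamma<1/2$ and $q\in\ell^1$. We give a short scalar proof of their full theorem. The Jost function is the limit of the Wronskian of the polynomials with an explicit approximate solution. The sign in Green's identity turns this limit into an absolutely convergent product, uniformly up to the spectrum.

## 1. The theorem

Let $c,\omega,\delta,q_n$ be real, and let

$$
b_n=\frac{c\sin(2\omega n+\delta)}{n^\gamma}+q_n,\qquad \frac13<\gamma<\frac12,\quad 2\omega\notin\pi\mathbb Z,\quad q\in\ell^1 .
$$

Let $\mathcal J$ be the Jacobi matrix on $\ell^2(\mathbb N)$ with diagonal entries $b_n$ and off-diagonal entries $1$. Let $\rho$ be its spectral measure for the cyclic vector $e_1$. The orthonormal polynomials $P_n(\lambda)$ and the polynomials of the second kind $Q_n(\lambda)$ solve

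$$
u_{n+1}+u_{n-1}+(b_n-\lambda)u_n=0,\qquad n\ge1, \tag{1}
$$

with $(P_0,P_1)=(0,1)$ and $(Q_0,Q_1)=(-1,0)$. Thus $P_nQ_{n+1}-P_{n+1}Q_n=1$ for all $n$.

Throughout, $\lambda=z+z^{-1}$ and $w=e^{2i\omega}$. Put

$$
\Omega=\{z:0<|z|\le1,\ z^2\ne1,w^{\pm1},w^{\pm2}\},\qquad
\Sigma=(-2,2)\setminus\{\pm2\cos\omega,\pm2\cos2\omega\},
$$

$$
\mu(z)=\frac{c^2z^2(1+z^2)w}{4(1-z^2)(z^2-w)(1-z^2w)},\qquad
E_n(z)=z^n\exp\Big(-\frac{\mu(z)\,n^{1-2\gamma}}{1-2\gamma}\Big).
$$

**Theorem 1** (Janas–Simonov [JS, Theorems 1 and 2, Corollary 1]). *There is a continuous function $F$ on $\Omega$, analytic for $0<|z|<1$ and without non-real zeros, with the following properties.*

**(a)** *If $0<|z|<1$, then*

$$
\lim_{n\to\infty}E_n(z)P_n(\lambda)=\frac{zF(z)}{1-z^2}.
$$

**(b)** *If $z\in\Omega$ and $|z|=1$, then, as $n\to\infty$,*

$$
P_n(\lambda)=\frac{z}{1-z^2}\Big(\frac{F(z)}{E_n(z)}-\overline{F(z)}\,E_n(z)\Big)+o(1),
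\qquad |P_{n+1}(\lambda)-zP_n(\lambda)|\to|F(z)|.
$$

**(c)** *The spectrum of $\mathcal J$ is purely absolutely continuous on $\Sigma$, and there*

$$
\rho'(\lambda)=\frac{\sqrt{4-\lambda^2}}{2\pi|F(z)|^2},\qquad z=\frac{\lambda-i\sqrt{4-\lambda^2}}2 .
$$

## 2. Earlier proofs and what is new

To my knowledge, the only proof of the whole theorem is the original one [JS]. Following ideas of Eastham [E] and Brown–Eastham–McCormack [BEM], it rewrites (1) as a $2\times2$ system and conjugates it by two matrix exponentials, found by solving five matrix equations. It then proves a Levinson-type theorem through a Volterra equation, and verifies a dichotomy condition uniformly up to the unit circle. Absolute continuity is deduced from subordinacy theory.

Two other lines of work are close.

* Lukic [L] proved absolute continuity away from an explicit finite set, and a limit formula for the density, for the much larger class of $\ell^p$ coefficients of generalized bounded variation. He uses Prüfer variables and repeated summation by parts. The argument concerns the Prüfer amplitude for real $\lambda$, and does not give (a) or the phase in (b).
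* For coefficients of bounded variation, which excludes ours, scalar proofs go back to Máté–Nevai–Totik [MNT]. Van Assche–Geronimo [VG], Aptekarev–Geronimo [AG] and Yafaev [Y] obtain uniformity up to the spectrum in that setting and related ones. They bound an oscillatory Green kernel and then iterate a Volterra equation.

What is new here is the proof, which makes two simplifications.

1. The matrix transformations are replaced by one explicit scalar approximate solution, in which each coefficient is found by a single division (Lemma 1).
2. The Levinson–Volterra step near the spectrum is replaced by one inequality, (7), read off from Green's identity. It gives the existence of $F$, its continuity up to the circle and its non-vanishing together. No dichotomy condition, kernel estimate or summation by parts is needed, and no exact Jost solution is constructed.

The ingredients are classical. The ansatz is second-order perturbation theory, as for the Mathieu equation. Approximate solutions with summable relative remainder are the starting point of [Y]. Combinations of the form $P_{n+1}-\zeta_nP_n$, and taking their imaginary parts, appear in [MNT, AG]. For real $\lambda$, (7) is the familiar bound of a solution by its Prüfer amplitude; the point is that it persists for complex $\lambda$ with the same constant. The deduction of (c) is the usual Weyl–Titchmarsh argument, also used in [JS].

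Sections 3–5 contain the complete proof. Beyond elementary analysis and the spectral theorem, it uses only Stieltjes inversion. Section 6, which is not needed for Theorem 1, extends it to every $0<\gamma\le1$.

## 3. An approximate solution

Define an operator on sequences by

$$
(Lf)_n=zf_{n+1}+z^{-1}f_{n-1}-\lambda f_n .
$$

It multiplies the sequence $(w^{kn})_n$ by

$$
D_k=zw^k+z^{-1}w^{-k}-\lambda=z^{-1}(1-w^{-k})(z^2w^k-1).
$$

Since $w^2\ne1$, the numbers $D_{\pm1}$ and $D_{\pm2}$ are nonzero for $z\in\Omega$. Also

$$
\frac1{D_1}+\frac1{D_{-1}}=\frac{zw}{w-1}\Big(\frac1{z^2w-1}-\frac1{z^2-w}\Big)=\frac{zw(1+z^2)}{(z^2-w)(1-z^2w)},
$$

so the definition of $\mu$ says that

$$
(z^{-1}-z)\mu=\frac{c^2}4\Big(\frac1{D_1}+\frac1{D_{-1}}\Big). \tag{2}
$$

Write $v_n=c\sin(2\omega n+\delta)=x_n+\bar x_n$, where $x_n=\frac{c}{2i}e^{i\delta}w^n$. Set

$$
g_n=-\frac{x_n}{D_1}-\frac{\bar x_n}{D_{-1}},\qquad
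h_n=\frac{x_n^2}{D_1D_2}+\frac{\bar x_n^2}{D_{-1}D_{-2}} .
$$

Then $(Lh)_n=x_n^2/D_1+\bar x_n^2/D_{-1}$. Using $x_n\bar x_n=c^2/4$ and (2), we get

$$
Lg+v=0,\qquad Lh+vg+(z^{-1}-z)\mu=0. \tag{3}
$$

The approximate solution, its ratio and its relative remainder are

$$
\psi_n=E_n\,(1+n^{-\gamma}g_n+n^{-2\gamma}h_n),\qquad
\zeta_n=\frac{\psi_{n+1}}{\psi_n},\qquad
r_n=\frac{\psi_{n+1}+\psi_{n-1}}{\psi_n}+b_n-\lambda .
$$

Each $\psi_n$ is analytic in a neighbourhood of $\Omega$.

**Lemma 1.** *Let $K\subset\Omega$ be compact. There is $N$ such that $\psi_n$ has no zeros on $K$ for $n\ge N$, and:*

1. *$\psi_n/E_n\to1$ and $\zeta_n\to z$ uniformly on $K$;*
2. *the numbers $\eta_n=\max_K|r_n|$, $n\ge N$, are summable;*
3. *$|E_n(z)|=1$ when $|z|=1$.*

*Proof.* All estimates are uniform on $K$, where $g_n$ and $h_n$ are bounded. Put $\varepsilon=n^{-\gamma}$, and note that $1/n\le\varepsilon^2$. Taylor's formula gives

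$$
(n\pm1)^{-\gamma}=\varepsilon+O(\varepsilon^3),\qquad
E_{n\pm1}/E_n=z^{\pm1}(1\mp\mu\varepsilon^2)+O(\varepsilon^3).
$$

Hence

$$
\psi_{n\pm1}/E_n=z^{\pm1}\big(1+\varepsilon g_{n\pm1}+\varepsilon^2(h_{n\pm1}\mp\mu)\big)+O(\varepsilon^3).
$$

Together with $\psi_n/E_n=1+O(\varepsilon)$, this gives the existence of $N$ and assertion 1. Since $b_n=\varepsilon v_n+q_n$, it also gives

$$
r_n\frac{\psi_n}{E_n}
=\varepsilon\,[Lg+v]_n+\varepsilon^2\,[Lh+vg+(z^{-1}-z)\mu]_n+O(\varepsilon^3+|q_n|).
$$

Both brackets vanish by (3). So $\eta_n=O(n^{-3\gamma}+|q_n|)$, which is summable because $3\gamma>1$.

If $|z|=1$, then $D_{\pm1}$ are real and $z^{-1}-z$ is imaginary and nonzero. By (2), $\mu$ is imaginary, which proves assertion 3. ∎

## 4. The Wronskian converges

Let $u$ be $P$ or $Q$, and put

$$
W_n=\psi_nu_{n+1}-\psi_{n+1}u_n,\qquad y_n=\psi_nu_n .
$$

For large $n$ we have three identities:

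$$
W_n=\psi_n(u_{n+1}-\zeta_nu_n), \tag{4}
$$

$$
y_{n+1}=\zeta_n^2y_n+\zeta_nW_n, \tag{5}
$$

$$
W_n-W_{n-1}=\psi_n(u_{n+1}+u_{n-1})-(\psi_{n+1}+\psi_{n-1})u_n=-r_ny_n. \tag{6}
$$

The first two restate the definition of $W_n$, and the third uses (1).

**Lemma 2.** *The sequence $W_n$ converges locally uniformly on $\Omega$, and its limit has no non-real zeros. For each $z$ with $0<|z|<1$, the sequence $y_n$ is bounded.*

*Proof.* Since $\pm1\notin\Omega$, every point of $\Omega$ has a compact neighbourhood $K$, relative to $\Omega$, of one of the following two kinds.

*Case 1: $K$ lies in the open lower or upper half-plane.* Take the lower one; in the upper one the imaginary parts below have the opposite signs. Then $\operatorname{Im}\lambda=(1-|z|^{-2})\operatorname{Im}z\ge0$. Multiply (1) by $\bar u_n$, take imaginary parts and sum. Since $u_1\bar u_0=0$, we obtain Green's identity

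$$
\operatorname{Im}(u_{n+1}\bar u_n)=\operatorname{Im}\lambda\,\sum_{k=1}^n|u_k|^2\ge0 .
$$

By Lemma 1 there is $d>0$ such that $\operatorname{Im}\zeta_n\le-d$ on $K$ for all large $n$. By (4),

$$
\operatorname{Im}(W_n\bar y_n)=|\psi_n|^2\operatorname{Im}(u_{n+1}\bar u_n)-|y_n|^2\operatorname{Im}\zeta_n\ge d|y_n|^2 .
$$

Therefore

$$
|W_n|\ge d\,|y_n|. \tag{7}
$$

In particular $W_n\ne0$, since otherwise (7) and (4) would give $u_n=u_{n+1}=0$ and so $u\equiv0$. Now (6) and (7) give

$$
\Big|\frac{W_{n-1}}{W_n}-1\Big|\le\frac{\eta_n}d\qquad\text{on }K.
$$

As $\sum\eta_n<\infty$, the telescoping product $\prod (W_n/W_{n-1})$, taken over large $n$, converges uniformly on $K$ to a function without zeros. So does the sequence $W_n$.

*Case 2: $K$ lies in the open unit disc.* There is $d\in(0,1)$ such that $|\zeta_n|\le1-d$ on $K$ for all large $n$. Put $M_n=\max(|W_n|,d|y_n|)$. By (5),

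$$
d|y_{n+1}|\le(1-d)M_n+dM_n=M_n .
$$

Then (6) gives $M_{n+1}\le(1+\eta_{n+1}/d)M_n$. Hence $M_n$, and with it $y_n$, is bounded uniformly on $K$. By (6), the series $\sum(W_n-W_{n-1})$ converges uniformly on $K$. ∎

## 5. Proof of Theorem 1

Write $F_n$ and $G_n$ for $W_n$ when $u=P$ and $u=Q$ respectively, and let $F$ and $G$ be their limits. By Lemma 2, both limits are continuous on $\Omega$, are analytic for $0<|z|<1$, and have no non-real zeros.

**(a)** Let $y_n=\psi_nP_n$ and $y=zF/(1-z^2)$, so that $y=z^2y+zF$. Since $y_n$ is bounded, (5) gives

$$
y_{n+1}-y=z^2(y_n-y)+o(1).
$$

The finite number $\ell=\limsup|y_n-y|$ therefore satisfies $\ell\le|z|^2\ell$, so $\ell=0$. As $\psi_n/E_n\to1$, this proves (a).

**(b)** By (4) and Lemma 1,

$$
P_{n+1}-\zeta_nP_n=F/E_n+o(1). \tag{8}
$$

Here the $P_n$ are real, $|E_n|=1$, and $\operatorname{Im}\zeta_n\to\operatorname{Im}z\ne0$. Taking imaginary parts gives

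$$
P_n=-\frac{\operatorname{Im}(F/E_n)}{\operatorname{Im}z}+o(1)=\frac{F/E_n-\bar FE_n}{z^{-1}-z}+o(1),
$$

which is the first claim. In particular $P_n$ is bounded, so we may replace $\zeta_n$ by $z$ in (8). This gives the second claim.

**(c)** The map $z\mapsto\lambda$ is a homeomorphism of $\Omega\cap\{\operatorname{Im}z<0\}$ onto $\{\operatorname{Im}\lambda>0\}\cup\Sigma$. For $\operatorname{Im}\lambda>0$, let $f=(\mathcal J-\lambda)^{-1}e_1\in\ell^2$. Its first entry is

$$
m(\lambda)=\int\frac{d\rho(x)}{x-\lambda}.
$$

With $f_0=-1$, the sequence $f$ solves (1), so $f=Q+mP$. We have $f_n\to0$, and $\psi_n\to0$ because $|\zeta_n|\to|z|<1$. Thus

$$
G+mF=\lim_{n\to\infty}(\psi_nf_{n+1}-\psi_{n+1}f_n)=0 .
$$

Hence $m=-G/F$ extends continuously from the upper half-plane to $\Sigma$.

For $\lambda\in\Sigma$, the numbers $P_n$ and $Q_n$ are real, so (4) gives

$$
\operatorname{Im}(F_n\bar G_n)=-|\psi_n|^2\,(P_nQ_{n+1}-P_{n+1}Q_n)\operatorname{Im}\zeta_n\longrightarrow-\operatorname{Im}z=\tfrac12\sqrt{4-\lambda^2}.
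$$

Consequently, uniformly on compact subsets of $\Sigma$,

$$
\lim_{t\downarrow0}\frac1\pi\operatorname{Im}m(\lambda+it)=\frac{\operatorname{Im}(F\bar G)}{\pi|F|^2}=\frac{\sqrt{4-\lambda^2}}{2\pi|F|^2}.
$$

Stieltjes inversion states that $\pi^{-1}\operatorname{Im}m(\lambda+it)\,d\lambda\to d\rho$ as $t\downarrow0$, when tested against continuous functions of compact support. So $\rho$ is absolutely continuous on $\Sigma$, with the stated density. Since $e_1$ is cyclic, (c) follows. ∎

## 6. All exponents $0<\gamma\le1$

Janas and Simonov also treat $1/2<\gamma\le1$ [JS, Theorem 3], and remark that their method works for every $\gamma>0$. Sections 4 and 5 used only the analyticity of $\psi_n$ and the conclusions of Lemma 1. The general case therefore needs only a longer ansatz.

Let $S$ be a finite subset of the unit circle that contains $1$ and is closed under conjugation. Let $v_n=\sum_{\xi\in S}c_\xi\xi^n$ be real, and let $b_n=n^{-\gamma}v_n+q_n$ with $0<\gamma\le1$ and real $q\in\ell^1$. Put $p=\lfloor1/\gamma\rfloor$, and let $S^j$ be the set of products of $j$ elements of $S$. For $1\le j\le p$, let $s_j(n)=n^{1-j\gamma}/(1-j\gamma)$, read as $\log n$ if $j\gamma=1$. Redefine

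$$
\Omega=\{z:0<|z|\le1,\ z^2\notin S^p\},\qquad \Sigma=\{z+z^{-1}:z\in\Omega,\ |z|=1\}.
$$

**Theorem 2.** *There are rational functions $\mu_1,\dots,\mu_p$ without poles in $\Omega$ such that all conclusions of Theorem 1 hold with*

$$
E_n(z)=z^n\exp\Big(-\sum_{j=1}^p\mu_j(z)s_j(n)\Big).
$$

*Proof.* We choose $A(t)=\sum_{j=1}^p\mu_jt^j$ and $H_n(t)=1+\sum_{j=1}^pg^{(j)}_nt^j$ so that

$$
ze^{-A(t)}H_{n+1}(t)+z^{-1}e^{A(t)}H_{n-1}(t)+(tv_n-\lambda)H_n(t)=O(t^{p+1}). \tag{9}
$$

The left side vanishes at $t=0$. For $1\le j\le p$, its coefficient of $t^j$ has the form

$$
(Lg^{(j)})_n+(z^{-1}-z)\mu_j+f^{(j)}_n .
$$

Here $f^{(j)}$ is $vg^{(j-1)}$ plus a linear combination of shifts of $g^{(0)}=1,g^{(1)},\dots,g^{(j-1)}$, with coefficients polynomial in $z^{\pm1},\mu_1,\dots,\mu_{j-1}$.

Suppose inductively that each $g^{(i)}$ with $i<j$ is a combination of the sequences $\xi^n$, $\xi\in S^i$. Then $f^{(j)}_n=\sum_{\xi\in S^j}a_\xi\xi^n$. The coefficient of $t^j$ vanishes if we take

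$$
\mu_j=-\frac{a_1}{z^{-1}-z},\qquad
g^{(j)}_n=-\sum_{\xi\in S^j\setminus\{1\}}\frac{z\,a_\xi\,\xi^n}{(1-\xi^{-1})(z^2\xi-1)} .
$$

No denominator vanishes on $\Omega$. Thus (9) holds uniformly in $n$ and locally uniformly in $z$.

Put $\psi_n=E_nH_n(\varepsilon)$, where $\varepsilon=n^{-\gamma}$. Since $1/n\le\varepsilon^p$, Taylor's formula gives

$$
\psi_{n\pm1}/E_n=z^{\pm1}e^{\mp A(\varepsilon)}H_{n\pm1}(\varepsilon)+O(\varepsilon^{p+1}).
$$

This gives assertion 1 of Lemma 1. By (9), $r_n=O(\varepsilon^{p+1}+|q_n|)$, which gives assertion 2 because $(p+1)\gamma>1$.

For assertion 3, let $z\in\Omega$ with $|z|=1$, and put $I_n=\operatorname{Im}(\psi_{n+1}\bar\psi_n)=|\psi_n|^2\operatorname{Im}\zeta_n$. The definition of $r_n$ gives $I_n-I_{n-1}=|\psi_n|^2\operatorname{Im}r_n$. So $I_{n-1}/I_n=1+O(|r_n|)$, and $I_n$ has a finite nonzero limit. Hence $\log|E_n|=-\sum_js_j(n)\operatorname{Re}\mu_j$ is bounded. The $s_j(n)$ tend to infinity at different rates, so every $\operatorname{Re}\mu_j$ vanishes and $|E_n|=1$.

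Sections 4 and 5 now apply unchanged. ∎

If $1/2<\gamma\le1$ and $v_n=c\sin(2\omega n+\delta)$ with $\omega\notin\pi\mathbb Z$, then $p=1$ and $f^{(1)}=v$ has no constant term. So $\mu_1=0$, $E_n=z^n$ and $\Sigma=(-2,2)\setminus\{\pm2\cos\omega\}$. This recovers [JS, Theorem 3].
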